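\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{criterion}[equation]{Criterion}
\newtheorem*{restateMain}{Theorem~\ref{t:main}}
\newtheorem*{restateUni}{Corollary~\ref{c:unimodular}}
\newtheorem*{restateTri}{Theorem~\ref{t:triangle}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
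\newcommand{\Leb}{\mathrm{Leb}}

\title{Irreducible continued fraction algorithms have simple spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider multidimensional continued fraction algorithms that have an ergodic, absolutely continuous, invariant probability measure.
Under integrability, expansion, and boundary hypotheses, we prove that the Lyapunov spectrum is simple unless the algorithm preserves a family of subspaces.
No Markov property is required.
The proof makes no computation with the matrices of the algorithm: absolute continuity forces the relevant group to be special linear or symplectic.

We deduce simplicity for all such unimodular algorithms in dimension two, for all such unimodular algorithms with negative second exponent, and for the triangle algorithm in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

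\subsection*{Motivation}

A \emph{continued fraction algorithm} cuts a region of the projective space $\PP(\RR^d)$ into pieces and applies a matrix to each piece.
The result is a map $T(x) = A(x)^{-1}x$.
When the matrices are integral and unimodular, the columns of
\[
A_n(x) = A(x)A(Tx)\cdots A(T^{n-1}x)
\]
are the $n^{\text{th}}$ convergents to $x$.
For $d=2$ the model is the Gauss map.
For larger $d$ there is no preferred choice.
The algorithms of Jacobi--Perron, Brun, and Selmer, the triangle algorithm, and Rauzy--Veech induction are a few of those in use.

Suppose that $T$ has an ergodic invariant probability measure $\mu$ which is absolutely continuous.
The growth rates $\lambda_1 \geq \dots \geq \lambda_d$ of the singular values of $A_n(x)$ form the \emph{Lyapunov spectrum} of the algorithm.
Lagarias~\cite{Lag} showed that these numbers govern the quality of the convergents at almost every point.
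The spectrum is \emph{simple} if they are distinct.

\begin{question}\label{q:simple}
Which continued fraction algorithms have simple Lyapunov spectrum?
\end{question}

This question has been studied one algorithm at a time.
Broise-Alamichel and Guivarc'h~\cite{BG} proved simplicity for the Jacobi--Perron algorithm, and Herrera Torres~\cite{Her} did so for Selmer's.
Fougeron and Skripchenko~\cite{FS} treated the triangle and Cassaigne algorithms in dimension two.
For Rauzy--Veech induction, simplicity of the non-zero exponents is the Kontsevich--Zorich conjecture.
It was proved by Avila and Viana~\cite{AV} for abelian differentials; for quadratic differentials see Bell, Delecroix, Gadre, Guti\'errez-Romo, and Schleimer~\cite{BDGGS}.
Fougeron~\cite{Fou} gives a general framework for constructing the measure $\mu$, and Berth\'e, Steiner, and Thuswaldner~\cite{BST} estimate the exponents of many algorithms numerically.

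These proofs of simplicity have two things in common.
They start from a Markov structure, and they use specific information about the matrices to show that these generate a large group.
We show that neither is needed.

\subsection*{Simplicity}

We call $(T,\mu)$ \emph{regular} if
\begin{itemize}
\item $\log^+\|A^{\pm1}\|$ is integrable,
\item $T$ is expanding on average, and
\item either $T$ is Markov, or the logarithm of the distance to the boundary of the pieces is integrable.
\end{itemize}
See Definition~\ref{d:regular}.
The last condition is mild; Lemma~\ref{l:convex} verifies it for integral algorithms with convex pieces and density in $L\log L$.

An \emph{invariant family} assigns a subspace $W(x) \subseteq \RR^d$ to almost every $x$ so that $A(x)W(Tx) = W(x)$, and so that $W(x)$ is constant on some open set of positive measure.
The algorithm is \emph{irreducible} if its only invariant families are $0$ and $\RR^d$.
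Our answer to Question~\ref{q:simple} is that reducibility is the only possible obstruction.

\begin{restateMain}
Suppose that $(T,\mu)$ is a regular algorithm on $\PP(\RR^d)$.
Then there is an invariant family $W \neq \RR^d$ so that the exponents on $\RR^d/W$ are distinct and include $\lambda_1$.
If the matrices are rational then so is $W$.
In particular, if the algorithm is irreducible then
\[
\lambda_1 > \lambda_2 > \dots > \lambda_d .
\]
\end{restateMain}

For unimodular algorithms, the rationality of $W$ often removes the hypothesis of irreducibility.

\begin{restateUni}
Suppose that $(T,\mu)$ is a regular algorithm with matrices in $\GL(d,\ZZ)$.
If $d \leq 3$, or if $\lambda_2<0$, then the Lyapunov spectrum is simple.
\end{restateUni}

The bound on $d$ is sharp; see Section~\ref{s:sharp}.
For Markov algorithms, irreducibility is a finite problem in linear algebra (Corollary~\ref{c:markov}).
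We illustrate this with the following, which extends the theorem of Fougeron and Skripchenko from dimension two.

\begin{restateTri}
In every dimension $n \geq 2$, the triangle algorithm has simple Lyapunov spectrum.
\end{restateTri}

Three things lie outside the scope of our results.
We assume the existence of $\mu$; we do not construct it.
We say nothing about multiplicities inside $W$.
We do not determine the sign of $\lambda_2$.

\section{Strategies}

The proof has one dynamical half and one algebraic half.

\subsection*{Return words}

Without a Markov property, two admissible words need not have an admissible concatenation.
So there is no obvious semigroup to study.
We obtain one in Section~\ref{s:return}.
Along a typical backward orbit, small balls shrink exponentially and avoid the boundaries of the pieces.
We choose a ball $B$, of random radius, whose backward images also avoid its own boundary with positive probability.
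The words that carry $B$ back into itself then form a semigroup $S$, and they code an induced map as a full shift with bounded distortion.
This is a version, for projective maps, of the method of nested sets; see Pinheiro~\cite{Pin}.

\subsection*{The return group}

The semigroup $S$ records only special returns to $B$.
In Section~\ref{s:group} we show that the group it generates records almost all of them.
We extend an arbitrary orbit segment by a long return word and then cancel that word.
The same cancellation is used for flow groups in~\cite{BDGGS}.
It lets us spread an $S$--invariant subspace into an invariant family.

\subsection*{Zariski closure}

Absolute continuity implies that the limit set of $S$ has full measure in $B$.
On the other hand, the limit set of an irreducible proximal semigroup lies in the orbit of a highest weight vector; this is familiar from the work of Guivarc'h--Raugi and Benoist~\cite{GR,Ben}.
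So the orbit of a highest weight vector is the whole projective space.
Only special linear and symplectic groups have this property.
Section~\ref{s:zariski} carries this out, after dividing by the largest invariant subspace.

\subsection*{Simplicity}

With a full shift and a Zariski dense semigroup in hand, the criterion of Avila and Viana applies.
We conclude in Section~\ref{s:simplicity}.

\section{Preliminaries}

\subsection{Algorithms}

Let $V = \RR^d$, with $d \geq 2$, carry the euclidean norm.
Let $\PP = \PP(V)$ carry the metric $\delta$ given by the sine of the angle between lines.
To include algorithms that run on a graph, we allow countably many copies of $\PP$, indexed by \emph{states}.
Points in different copies are at distance one.

\begin{definition}
An \emph{algorithm} consists of a countable alphabet and, for each letter $a$:
\begin{itemize}
\item a \emph{source} state $s(a)$ and a \emph{target} state $t(a)$,
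\item an open \emph{piece} $X_a$ in the copy $\PP_{s(a)}$, and
\item a matrix $A_a \in \GL(V)$, viewed as a map from $\PP_{t(a)}$ to $\PP_{s(a)}$.
\end{itemize}
The pieces are pairwise disjoint.
The map $T$ equals $A_a^{-1}$ on $X_a$.

The algorithm is \emph{Markov} if there are open \emph{domains} $D_s \subseteq \PP_s$ so that $X_a = A_aD_{t(a)} \subseteq D_{s(a)}$ for every letter $a$.
\end{definition}

A \emph{word} is a non-empty finite sequence $w = a_0\cdots a_{k-1}$ with $t(a_i) = s(a_{i+1})$.
We set $A_w = A_{a_0}\cdots A_{a_{k-1}}$.
For $x \in X_a$ we set $a(x) = a$ and $A(x) = A_a$.
We define $A_n(x)$ as in the introduction, so $x = A_n(x)T^nx$.
We define $\varrho(x)$ to be the minimum of one and the distance from $x$ to the complement of its piece.

Throughout, $\mu$ is an ergodic $T$--invariant probability measure, carried by the pieces and absolutely continuous with respect to Lebesgue measure.

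\begin{definition}\label{d:regular}
The pair $(T,\mu)$ is \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] The functions $\log^+\|A(x)\|$ and $\log^+\|A(x)^{-1}\|$ are integrable. Thus the exponents $\lambda_1 \geq \dots \geq \lambda_d$ are defined.
\item[(R2)] We have $\lambda_1>\lambda_2$. Also $\int \log|A(x)v_x|\,d\mu(x) = \lambda_1$, where $v_x$ is a unit vector on the line $Tx$.
\item[(R3)] Either the algorithm is Markov or $\log\varrho$ is integrable.
\end{enumerate}
\end{definition}

Condition (R2) says that all exponents of the derivative of $T$ are positive.
Invariant families and irreducibility are defined as in the introduction; ``constant'' means constant almost everywhere.

\subsection{Backward orbits}

Let $(\Omega,\nu,\sigma)$ be the natural extension of $(T,\mu)$.
A point of $\Omega$ is a two-sided orbit $\omega = (x_n)_{n\in\ZZ}$.
We set $a_n = a(x_n)$ and $P_n = A_{a_{-n}}\cdots A_{a_{-1}}$.
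So $P_nx_0 = x_{-n}$.

\begin{lemma}\label{l:backward}
Suppose that $(T,\mu)$ is regular.
Set $c = (\lambda_1-\lambda_2)/2$.
For almost every $\omega$ there are $r \in (0,1)$ and $C \geq 1$ with the following property.
If $n \geq 1$ and $\delta(y,x_0) \leq r$ then
\[
\delta(P_ny,x_{-n}) \leq Ce^{-cn}\delta(y,x_0)
\qquad\text{and}\qquad
P_ny \in X_{a_{-n}} .
\]
\end{lemma}

\begin{proof}
The matrices $P_n$ form a cocycle over $\sigma^{-1}$ with exponents $\lambda_i$.
By Oseledets' theorem there is a hyperplane $H$ on which the norm of $P_n$ grows at rate $\lambda_2$.
Let $v$ be a unit vector on $x_0$.
By (R2) and the ergodic theorem, $|P_nv|$ grows at rate $\lambda_1$.
So $v \notin H$, and there is $C_1$ with
\[
|P_nh| \leq C_1e^{-cn}|h|\,|P_nv| \qquad\text{for all } h\in H,\ n \geq 1 .
\]
A line $y$ near $x_0$ is spanned by $v+h$, where $h \in H$ and $|h| \leq C_2\,\delta(y,x_0)$.
Take $r$ small enough that $C_1|h| \leq 1/2$.
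Then
\[
\delta(P_ny,x_{-n}) \leq \frac{|P_nh|}{|P_n(v+h)|} \leq 2C_1e^{-cn}|h| .
\]
This is the first conclusion.

Suppose that the algorithm is Markov.
Shrink $r$ so that the ball about $x_0$ lies in the domain $D$ containing $x_0$.
By induction $P_nD \subseteq X_{a_{-n}}$, as required.
Suppose instead that $\log\varrho$ is integrable.
Then $\frac1n\log\varrho(x_{-n}) \to 0$ almost surely.
So $e^{cn}\varrho(x_{-n})$ has a positive lower bound.
Shrink $r$ until $Cr$ is less than that bound.
\end{proof}

\section{Return words}\label{s:return}

In this section and the next, $(T,\mu)$ is regular.

\subsection{Clean words}

Suppose that $z$ is a point in some state and that $0<\rho \leq 1/4$.
Let $B$ and $B'$ be the open balls about $z$ of radii $\rho$ and $2\rho$.
We consider words whose last letter has the state of $z$ as its target.

\begin{definition}
Such a word $w$ is \emph{clean} if every suffix $u$ of $w$, including $w$ itself, satisfies both of the following.
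\begin{itemize}
\item The set $A_uB$ lies in the piece of the first letter of $u$.
\item Either $A_uB \cap B = \emptyset$ or $A_uB' \subseteq B$.
\end{itemize}
A clean word $w$ with $A_wB' \subseteq B$ is a \emph{return word}; its \emph{cylinder} is $B_w = A_wB$.
A return word is \emph{prime} if it is not a concatenation of two return words.
\end{definition}

\begin{lemma}\label{l:words}
\leavevmode
\begin{enumerate}
\item Suffixes of clean words are clean. If $w$ is clean and $A_wB$ meets $B$ then $w$ is a return word.
\item If $v$ is clean and $w$ is a return word then $vw$ is clean. If $v$ is also a return word then so is $vw$.
\item If $w$ is clean and $x \in A_wB$ then the itinerary of $x$ begins with $w$, and $T^{|w|}x \in B$.
\item Distinct primes have disjoint cylinders.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (3) restate the definition.
For (2), a suffix of $vw$ is either a suffix of $w$ or has the form $uw$, with $u$ a suffix of $v$.
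Since $A_{uw}B' \subseteq A_uB$, both conditions pass from $u$ to $uw$.

For (4), suppose that $x$ lies in $B_w \cap B_{w'}$, where $w \neq w'$ and $|w| \leq |w'|$.
By (3) we have $w' = wu$ for some word $u$, and $T^{|w|}x$ lies in $B \cap A_uB$.
By (1) the word $u$ is a return word.
So $w'$ is not prime.
\end{proof}

We define
\[
\Omega_B = \{\omega \mid x_0 \in B \text{ and } a_{-n}\cdots a_{-1} \text{ is clean for all } n \geq 1\}.
\]

\begin{proposition}\label{p:ball}
There are $z$ and $\rho$ so that $\nu(\Omega_B)>0$.
\end{proposition}

\begin{proof}
Choose a set $\Omega_0$ of positive measure on which Lemma~\ref{l:backward} holds with fixed constants $r$ and $C$.
Choose $N \geq 2$ so that
\[
\sum_{n \geq N} Ce^{-cn} \leq \frac{1}{20} .
\]
The measure $\mu$ is ergodic and has no atoms, so periodic points form a null set.
Thus there are $\eta \in (0,1)$ and a subset $\Omega_1 \subseteq \Omega_0$ of positive measure on which $\delta(x_{-n},x_0) \geq \eta$ for $1 \leq n<N$.
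Fix
\[
0<\rho_0<\min\Big\{\frac r5,\ \frac18,\ \frac{\eta}{3+5C}\Big\}.
\]
Choose $z$ so that $\Omega_2 = \{\omega \in \Omega_1 \mid \delta(x_0,z)<\rho_0\}$ has positive measure.

Suppose that $\omega \in \Omega_2$ and $\rho \in [\rho_0,2\rho_0]$.
Then $x_0 \in B$, and $B'$ lies within $5\rho_0$ of $x_0$.
By Lemma~\ref{l:backward}, the set $P_nB'$ lies in $X_{a_{-n}}$ and lies within
\[
\epsilon_n = 5C\rho_0e^{-cn}
\]
of $x_{-n}$.
If $n<N$ then $\delta(x_{-n},z) \geq \eta-\rho_0>\rho+\epsilon_n$, so $P_nB'$ misses $B$.

Call $\rho$ \emph{bad} for $\omega$ if $|\delta(x_{-n},z)-\rho| \leq \epsilon_n$ for some $n \geq N$.
If $\rho$ is not bad then each $P_nB'$ either misses $B$ or lies in $B$, and so $\omega \in \Omega_B$.
The bad radii for $\omega$ have total length at most $\sum_{n \geq N}2\epsilon_n \leq \rho_0/2$.
By Fubini's theorem, some $\rho$ is not bad for a subset of $\Omega_2$ of positive measure.
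\end{proof}

We fix such $z$ and $\rho$.
Let $S$ be the semigroup of matrices $A_w$, where $w$ is a return word.
Define $F$ on the union of the prime cylinders by $F = A_w^{-1}$ on $B_w$.

\begin{lemma}\label{l:first}
Suppose that $\omega \in \Omega_B$ first returns to $\Omega_B$ at time $k$.
Then $w = a_0\cdots a_{k-1}$ is prime, $x_0 \in B_w$, and $x_k = F(x_0)$.
\end{lemma}

\begin{proof}
Since $\sigma^k\omega \in \Omega_B$, the word $w$ is clean and $x_0 = A_wx_k$ lies in $A_wB \cap B$.
So $w$ is a return word.
Suppose that $w = vu$, where $v$ and $u$ are return words.
Then $x_{|v|} \in A_uB \subseteq B$.
By Lemma~\ref{l:words}(1) and (2), every word ending at time $|v|$ in the itinerary of $\omega$ is clean.
So $\sigma^{|v|}\omega \in \Omega_B$, contradicting the choice of $k$.
\end{proof}

Let $\mu_B$ be the law of $x_0$ under the normalised restriction of $\nu$ to $\Omega_B$.
It is absolutely continuous, and it is $F$--invariant by Lemma~\ref{l:first}.
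By Kac's formula, the cocycle over $F$ that equals $A_w$ on $B_w$ is log-integrable, together with its inverse.
Its exponents are $\lambda_i/\nu(\Omega_B)$.

\subsection{Distortion}

We also write $z$ for a unit vector on the line $z$, and we set $\ell = \langle\,\cdot\,,z\rangle$.
In the affine chart $\{\ell = 1\}$ the sets $B$ and $B'$ are concentric round balls.
The ratio of their radii is at least two.
Let $\Leb$ be Lebesgue measure in this chart, normalised so that $\Leb(B) = 1$.

\begin{lemma}\label{l:distortion}
There are constants $K \geq 1$ and $\tau<1$ so that every $M \in \GL(V)$ with $MB' \subseteq B$ has the following properties.
\begin{enumerate}
\item For every measurable $E \subseteq B$,
\[
K^{-1}\Leb(MB)\Leb(E) \leq \Leb(ME) \leq K\,\Leb(MB)\Leb(E).
\]
\item $\|M\| \leq K|Mz|$.
\item $M$ contracts the Hilbert metric of $B'$ by the factor $\tau$.
\end{enumerate}
\end{lemma}

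\begin{proof}
The affine function $y \mapsto \ell(My)$ has no zero in $B'$.
So on $B$ its absolute value lies between $\frac12|\ell(Mz)|$ and $\frac32|\ell(Mz)|$.
The Jacobian of $M$ at $y$ is $|\det M|\,|\ell(My)|^{-d}$; this gives (1).
For $y \in B$ the line $My$ lies in $B$, so $|My| \leq 2|\ell(My)| \leq 3|Mz|$.
Since $B$ contains a basis of $V$, this gives (2).
Item (3) is Birkhoff's contraction theorem~\cite{Bir}, as $B$ has finite diameter in $B'$.
\end{proof}

Let $\Lambda_n$ be the union of the cylinders of concatenations of $n$ primes.
Set $\Lambda = \bigcap_n\Lambda_n$.
A point $x \in \Lambda$ determines an infinite sequence of primes $(w_i)$.
By Lemma~\ref{l:distortion}(3), the sets $A_{w_1}\cdots A_{w_n}B'$ shrink to $x$.

\begin{proposition}\label{p:gibbs}
We have $\Leb(\Lambda) = 1$.
The density of $\mu_B$ with respect to $\Leb$ lies in $[K^{-1},K]$.
For every return word $w$ and every measurable $E \subseteq B$,
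\begin{equation}\label{e:product}
K^{-4}\mu_B(B_w)\mu_B(E) \leq \mu_B(A_wE) \leq K^4\mu_B(B_w)\mu_B(E).
\end{equation}
\end{proposition}

\begin{proof}
Since $\mu_B(\Lambda) = 1$ we have $\Leb(\Lambda)>0$.
Set $p = 1-\Leb(\Lambda_1)$.
Lemma~\ref{l:distortion}(1) gives $\Leb(\Lambda_{n+1}) \leq (1-p/K)\Leb(\Lambda_n)$.
Hence $p = 0$, and so $\Leb(\Lambda) = 1$.

Sum Lemma~\ref{l:distortion}(1) over all concatenations of $n$ primes.
We find that $F^n_*\Leb$ has density in $[K^{-1},K]$.
A weak limit of Ces\`aro averages is an invariant probability measure $\mu'$ with the same bounds.

Suppose that $F^{-1}E = E$.
Then $\Leb(E \cap B_w) \geq K^{-1}\Leb(B_w)\Leb(E)$ for every return word $w$.
The cylinders generate the Borel sets of $\Lambda$.
So, by martingale convergence, the indicator of $E$ is at least $K^{-1}\Leb(E)$ almost everywhere.
Thus $\mu'$ is ergodic.
As $\mu_B$ is invariant and absolutely continuous with respect to $\mu'$, the two are equal.
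Now \eqref{e:product} follows from Lemma~\ref{l:distortion}(1).
\end{proof}

\section{The return group contains almost every return}\label{s:group}

The \emph{return group} is the subgroup of $\GL(V)$ generated by $S$.

\begin{theorem}\label{t:group}
For Lebesgue almost every $x \in B$ the following holds.
If $T^nx$ is defined and lies in $B$, then $A_n(x)$ lies in the return group.
\end{theorem}

\begin{proof}
Preimages under $T$ of Lebesgue null sets are null.
So we may assume that the orbit of $x$ avoids both $\partial B$ and $B \smallsetminus \Lambda$.
Suppose that $n \geq 1$ and that $y = T^nx$ lies in $B$, hence in $\Lambda$.
Let $u$ be the first $n$ letters of the itinerary of $x$.
Let $\theta$ be the concatenation of the first $k$ primes of $y$.

As $k$ grows, $A_\theta B'$ shrinks to $y$.
Suppose that $u'$ is the suffix of $u$ starting at time $j$.
Then $A_{u'}A_\theta B'$ shrinks to $T^jx$.
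This point lies in an open piece, and does not lie on $\partial B$.
So for large $k$ the set $A_{u'}A_\theta B'$ lies in that piece, and either lies in $B$ or misses $B$.
For $j = 0$ it lies in $B$.
Thus $u\theta$ is a return word, and $A_n(x) = A_{u\theta}A_\theta^{-1}$.
\end{proof}

\begin{corollary}\label{c:family}
Suppose that $W \subseteq V$ is an $S$--invariant subspace.
Then there is an invariant family equal to $W$ almost everywhere on $B$.
If $W$ and all the matrices are rational, then so is the family.
\end{corollary}

\begin{proof}
By ergodicity, almost every $x$ has $T^nx \in B$ for some $n$.
Set $W(x) = A_n(x)W$.
By Theorem~\ref{t:group}, almost surely this does not depend on $n$.
\end{proof}

\section{Zariski closures}\label{s:zariski}

\subsection{What is already known}

We use one classification theorem; see Onishchik~\cite{Oni} or Demazure~\cite{Dem}.

\begin{theorem}\label{t:transitive}
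Suppose that $m \geq 2$.
Suppose that $H \leq \GL(m,\CC)$ is a connected reductive group acting transitively on $\PP(\CC^m)$.
Then $[H,H]$ is $\SL(m,\CC)$, or is the symplectic group of some non-degenerate alternating form on $\CC^m$. \qed
\end{theorem}

\subsection{Semigroups with large limit set}

In the rest of this section, $S$ is any semigroup of matrices that map $B'$ into $B$.
Its \emph{limit set} consists of the points to which the sets $M_1\cdots M_nB'$ shrink, as $(M_i)$ ranges over sequences in $S$.
Let $G \leq \GL(V_\CC)$ be the Zariski closure of the group generated by $S$ and the scalars.
Let $G^\circ$ be its identity component.

\begin{theorem}\label{t:zariski}
Suppose that no non-zero homogeneous polynomial vanishes on the limit set of $S$.
Then there is a proper $S$--invariant subspace $W \subset V$ with the following properties.
Set $m = \dim V/W$.
\begin{enumerate}
\item Every proper $G^\circ$--invariant subspace of $V_\CC$ lies in $W_\CC$.
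\item If $S$ consists of rational matrices then $W$ is rational.
\item There is $\kappa>0$ so that each $M \in S$ has norm at least $\kappa\|M\|$ on $V/W$.
\item Suppose that $m \geq 2$. Then the image of $G^\circ$ in $\GL(V_\CC/W_\CC)$ has commutator subgroup $L_\CC$. Here $L$ is either $\SL(V/W)$ or the symplectic group of a real symplectic form on $V/W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal{R}$ be the set of rank-one operators that are limits of matrices $M/\|M\|$ with $M \in S$.
We make three observations.
\begin{itemize}
\item Every point $x$ of the limit set is the image of some $\pi \in \mathcal{R}$.
Indeed, suppose that $N_nB'$ shrinks to $x$, where $N_n \in S$.
Any limit point $\pi$ of $N_n/\|N_n\|$ sends the non-empty open set $B' \smallsetminus \PP(\ker\pi)$ to $x$.
So $\pi$ has rank one.
\item The image of each $\pi \in \mathcal{R}$ lies in $\overline B$, because $\pi$ sends $B' \smallsetminus \PP(\ker\pi)$ into $\overline B$.
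\item The kernel of each $\pi \in \mathcal{R}$ misses $B'$.
Indeed, $\ell\circ\pi$ is a non-zero limit of affine functions that have no zero on the open set $B'$.
\end{itemize}
We define
\[
W = \bigcap_{\pi \in \mathcal{R}}\ker\pi .
\]
If $\pi \in \mathcal{R}$ and $M \in S$ then a multiple of $\pi M$ lies in $\mathcal{R}$.
So $W$ is invariant under $S$, and $W_\CC$ is invariant under $G$.
By the first and third observations, $\PP(W)$ misses $B'$.

We now prove (1).
Suppose that $U \subset V_\CC$ is a proper $G^\circ$--invariant subspace.
It has finitely many translates under $G$.
Let $Z$ be the union of their projectivisations.
This is a proper algebraic subset of $\PP(V_\CC)$, invariant under $G$.
Suppose, for a contradiction, that $\pi u \neq 0$ for some $\pi \in \mathcal{R}$ and $u \in U$.
The image $y$ of $\pi$ is then a limit of lines $\CC\, Mu$ with $M \in S$.
So $y \in Z$.
Since $y \in B'$, each point of the limit set is a limit of points $M_1\cdots M_ny$, and thus lies in $Z$.
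This contradicts our hypothesis.

Item (2) follows.
If $S$ is rational then $G$ and $G^\circ$ are stable under all field automorphisms of $\CC$.
By (1), the subspace $W_\CC$ is the unique maximal proper $G^\circ$--invariant subspace, so it is stable as well.
Hence it is defined over $\QQ$.

For (3), the line $Mz$ lies in $B$, which is at positive distance from $\PP(W)$.
So the norm of $Mz$ in $V/W$ is at least a fixed multiple of $|Mz|$.
Now apply Lemma~\ref{l:distortion}(2).

It remains to prove (4).
Let $H$ be the image of $G^\circ$ in $\GL(V_\CC/W_\CC)$.
By (1) it acts irreducibly, so it is reductive.
It has a unique closed orbit $Y$ in $\PP(V_\CC/W_\CC)$, namely the orbit of the highest weight line.
The orbit $Y$ spans $V_\CC/W_\CC$.
Since $G$ normalises $H$, it preserves $Y$.

Suppose that $x$ lies in the limit set.
Write $x$ as the image of $\pi = \lim N_n/\|N_n\|$, with $N_n \in S$.
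The operator $\pi$ vanishes on $W$, and $x \notin \PP(W)$.
So $\pi$ induces a rank-one operator on $V/W$ whose image is the projection $\bar x$ of $x$.
Choose $y \in Y$ outside the kernel of this operator.
Then $N_ny \to \bar x$.
Thus $\bar x$ lies in $Y$.

A homogeneous polynomial on $V_\CC/W_\CC$ that vanishes on $Y$ therefore pulls back to one that vanishes on the limit set.
So it is zero.
As $Y$ is Zariski closed, we deduce that $Y = \PP(V_\CC/W_\CC)$.
Now Theorem~\ref{t:transitive} applies.
In the symplectic case the invariant form is unique up to scale.
Since $H$ is stable under complex conjugation, the form may be taken to be real.
\end{proof}

\section{Simplicity}\label{s:simplicity}

\subsection{Simplicity criterion}

Suppose that $J$ is a countable set.
A shift-invariant probability measure on $J^\NN$ has \emph{bounded distortion} if every cylinder has positive measure and the measure of the cylinder of $uv$ is comparable, uniformly in the words $u$ and $v$, to the product of the measures of the cylinders of $u$ and $v$.

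\begin{criterion}\label{c:criterion}
Suppose that $L$ is $\SL(m,\RR)$ or $\Sp(m,\RR)$, acting on $\RR^m$.
Suppose that $(M_j)_{j \in J}$ generates a Zariski dense subsemigroup of $L$.
Suppose that $J^\NN$ carries an invariant measure of bounded distortion for which $\log\|M_{j_0}\|$ is integrable.
Then the products $M_{j_0}M_{j_1}\cdots M_{j_{n-1}}$ have $m$ distinct Lyapunov exponents.
\end{criterion}

This is~\cite[Theorem~7.1]{AV}, applied to the transposes.
That theorem asks for the semigroup to be pinching and twisting.
Twisting holds because transversality is a non-empty Zariski open condition on the connected group $L$.
Pinching holds because, by Goldsheid--Margulis and Benoist~\cite{GM,Ben}, a Zariski dense subsemigroup of $L$ contains an element whose eigenvalues have distinct moduli.
The symplectic case is stated in this form in~\cite{BDGGS}.

\subsection{The main theorem}

\begin{theorem}\label{t:main}
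Suppose that $(T,\mu)$ is a regular algorithm on $\PP(\RR^d)$.
Then there is an invariant family $W \neq \RR^d$ so that the exponents on $\RR^d/W$ are distinct and include $\lambda_1$.
If the matrices are rational then so is $W$.
In particular, if the algorithm is irreducible then $\lambda_1>\lambda_2>\dots>\lambda_d$.
\end{theorem}

\begin{proof}
Let $B$, $F$, and $S$ be as in Section~\ref{s:return}.
By Proposition~\ref{p:gibbs}, the limit set of $S$ contains almost every point of $B$.
So Theorem~\ref{t:zariski} applies and gives a subspace $W$.
Corollary~\ref{c:family} extends $W$ to an invariant family, which is rational if the matrices are.

Inducing multiplies all exponents by $1/\nu(\Omega_B)$.
So it suffices to study the cocycle over $F$ on the fixed space $V/W$.
By Theorem~\ref{t:zariski}(3), its top exponent is the top exponent on $V$.
If $m = 1$ we are done.
So suppose that $m \geq 2$, and let $L$ be as in Theorem~\ref{t:zariski}(4).

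For a return word $w$, let $M_w$ be the action of $A_w$ on $V/W$, rescaled to have determinant $\pm1$.
Rescaling adds the same constant to all exponents.
Each $M_w$ normalises $L$.
Let $\epsilon(w) = \pm1$ be the determinant of $M_w$ in the special linear case.
In the symplectic case, let it be the factor by which $M_w$ multiplies the form.
So $\epsilon$ is multiplicative, and $M_w \in L$ if and only if $\epsilon(w) = 1$.
We verify the hypotheses of Criterion~\ref{c:criterion} for the words with $\epsilon(w) = 1$.
\begin{itemize}
\item \emph{Zariski density.}
The Zariski closure $\overline G$ of the semigroup $\{M_w\}$ is a group.
Together with the scalars it generates the image of $G$, so it has the same commutator subgroup as that image.
Thus it contains $L_\CC$.
It is a union of at most two cosets of $L_\CC$, and these are closed and disjoint.
So the $M_w$ with $\epsilon(w) = 1$ are Zariski dense in $L$.

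\item \emph{Coding.}
Let $J$ be the set of concatenations of primes that have $\epsilon = 1$ and have no proper initial concatenation with $\epsilon = 1$.
These generate all return words with $\epsilon = 1$.
The skew product of $F$ by $\epsilon$ on $\Lambda\times\{\pm1\}$ preserves the product of $\mu_B$ with counting measure.
Its first return map to $\Lambda\times\{1\}$ therefore preserves $\mu_B$, and is coded by the full shift on $J$.
By \eqref{e:product} the measure has bounded distortion.
As in the proof of Proposition~\ref{p:gibbs}, it is ergodic.

\item \emph{Integrability.}
By Kac's formula, the return time and the logarithm of the norm of the new cocycle are integrable.
So the exponents are again multiplied by a common positive constant.
\end{itemize}
By Criterion~\ref{c:criterion}, the exponents on $V/W$ are distinct.
\end{proof}

\begin{remark}
Theorem~\ref{t:zariski} uses only that the limit set lies in no algebraic hypersurface.
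For example, this holds whenever the limit set has Hausdorff dimension greater than $d-2$.
\end{remark}

\subsection{Unimodular algorithms}

\begin{corollary}\label{c:unimodular}
Suppose that $(T,\mu)$ is a regular algorithm with matrices in $\GL(d,\ZZ)$.
If $d \leq 3$, or if $\lambda_2<0$, then the Lyapunov spectrum is simple.
\end{corollary}

\begin{proof}
The subspace $W$ above is rational.
So $S$ acts with determinant $\pm1$ on each of $W$ and $V/W$.
Thus the exponents on $W$ sum to zero, as do those on $V/W$.
The two lists together make up the spectrum.
Since $\lambda_1>\lambda_2$ and the spectrum sums to zero, we have $\lambda_1>0$.
Hence $m \geq 2$.
Also, the exponents on $W$ are at most $\lambda_2$.

If $\lambda_2<0$ then $W = 0$, and we are done.
If $d \leq 3$ and $W \neq 0$, then $d = 3$ and $m = 2$.
In this case the spectrum is $\lambda_1>0>-\lambda_1$.
\end{proof}

\subsection{Markov algorithms}

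A word is \emph{closed at $s$} if its first letter has source $s$ and its last letter has target $s$.
A domain is \emph{properly convex} if it is bounded and convex in some affine chart.

\begin{corollary}\label{c:markov}
Suppose that $T$ is Markov, with properly convex domains.
Suppose that $\mu$ is equivalent to Lebesgue measure on the union of the domains and satisfies \textup{(R1)}.
Suppose that some word $\theta$, closed at a state $s$, maps $\overline{D_s}$ into $D_s$.
Then $(T,\mu)$ is regular.
If, in addition, the matrices of the words closed at $s$ have no common invariant subspace other than $0$ and $V$, then the spectrum is simple.
\end{corollary}

\begin{proof}
Set $Q = A_\theta\overline{D_s}$, a compact subset of $D_s$ with non-empty interior.
No letter expands the Hilbert metrics of the domains, and $A_\theta$ strictly contracts that of $D_s$~\cite{Bir}.
Almost every itinerary contains $\theta$ with positive frequency.
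So, for almost every $x$, the set $A_n(x)Q$ contains $x$ and has exponentially small diameter at the times $n$ when an occurrence of $\theta$ begins.

Suppose that $x \in D_s$ and that $n$ is such a time.
Then $N = A_n(x)$ maps $D_s$ into itself.
So $|Nv|$ is uniformly comparable to $\|N\|$ for unit vectors $v$ over $Q$.
Taking $v$ on $T^nx$ shows that the integral in (R2) equals $\lambda_1$.
Taking a basis of $V$ over $Q$ shows that $\|\wedge^2N\|/\|N\|^2$ is exponentially small.
So $\lambda_2<\lambda_1$, and $(T,\mu)$ is regular.

Let $W$ be the family given by Theorem~\ref{t:main}; it is constant on $B$.
By the first paragraph there is a word $v$, ending at $s$, with $A_vD_s \subseteq B$.
By invariance, $W$ equals a single subspace $W_s$ almost everywhere on $D_s$.
If $u$ is closed at $s$ then $A_uD_s \subseteq D_s$, and so $A_uW_s = W_s$.
Hence $W_s = 0$.
\end{proof}

\appendix

\section{Examples}

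\subsection{Convex pieces}

\begin{lemma}\label{l:convex}
Suppose that an algorithm has finitely many states, convex pieces, and integral matrices.
Suppose that each matrix occurs for a bounded number of letters.
Suppose that \textup{(R1)} holds, and that the density $h$ of $\mu$ has $h\log h$ Lebesgue integrable.
Then $\log\varrho$ is $\mu$--integrable.
\end{lemma}

\begin{proof}
Number the letters $a = 1,2,\dots$ in order of increasing $\|A_a\|$.
The number of integral matrices of norm at most $R$ is bounded by a polynomial in $R$.
So $\log a(x)$ is $\mu$--integrable by (R1).

Convex subsets of the sphere have uniformly bounded perimeter.
So the part of $X_a$ where $\varrho<\epsilon$ has Lebesgue measure $O(\epsilon)$, uniformly in $a$.
Thus the Lebesgue integrals of $\varrho^{-1/2}$ over the pieces are uniformly bounded.
Set $\varphi = \log^+(a^{-2}\varrho^{-1/2})$.
Then $e^\varphi$ is Lebesgue integrable.
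Young's inequality gives $h\varphi \leq h\log h+e^\varphi$, so $\varphi$ is $\mu$--integrable.
Finally, $0 \leq -\log\varrho \leq 2\varphi+4\log a$.
\end{proof}

\subsection{The triangle algorithm}

Fix $n \geq 2$ and set $d = n+1$.
The triangle algorithm~\cite{Gar} has one state, with domain $D = \{y_0>y_1>\dots>y_n>0\}$.
Its letters are the integers $b \geq 0$, with
\[
A_b(y_0,\dots,y_n) = (y_0+by_{n-1}+y_n,\ y_0,\ \dots,\ y_{n-1}).
\]
The pieces $A_bD$ are disjoint and fill $D$ up to a null set.
The algorithm is ergodic for Lebesgue measure.
This is due to Messaoudi, Nogueira, and Schweiger~\cite{MNS} for $n = 2$, and to Garrity and Lehmann Duke~\cite{GLD} in general.

\begin{theorem}\label{t:triangle}
In every dimension $n \geq 2$, the triangle algorithm has simple Lyapunov spectrum.
\end{theorem}

\begin{proof}
We check the hypotheses of Corollary~\ref{c:markov}, working in the chart $y_0 = 1$.

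The invariant density is known; it is $h(y) = 1/\big(y_1\cdots y_{n-1}(1+y_n)\big)$.
To verify this, set $q_b = 1+by_{n-1}+y_n$.
The Jacobian of $A_b$ is $q_b^{-d}$, and
\[
\sum_{b \geq 0}h(A_by)\,q_b^{-d}
= \frac{1}{y_1\cdots y_{n-2}}\sum_{b \geq 0}\frac{1}{q_bq_{b+1}}
= h(y).
\]
Integrating $h$ in $y_1,\dots,y_{n-1}$ gives at most $|\log y_n|^{n-1}$.
On $A_bD$ we have $b \leq 1/y_n$.
So $h$ has finite mass and (R1) holds.

Suppose that $y$ is a non-zero vector in the closed cone over $D$, so $y_0>0$.
After $n$ applications of $A_0$ all coordinates are positive.
Each further application creates a strict inequality between the first two coordinates and shifts the others to the right.
So $A_0^{2n}$ maps $\overline D$ into $D$.

Suppose that $U$ is invariant under $A_0$ and $A_1$.
Note that $(A_1-A_0)y = y_{n-1}e_0$.
If $y_{n-1}$ is non-zero somewhere on $U$, then $e_0 \in U$.
Since $A_0e_0 = e_0+e_1$, and $A_0e_i = e_{i+1}$ for $0<i<n$, we get $U = V$.
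Otherwise $y_{n-1}$ vanishes on $U$.
Applying $A_0$ repeatedly shows that $y_{n-2},\dots,y_0$ vanish on $U$, and then that $y_0+y_n$ does.
So $U = 0$.
\end{proof}

\subsection{Sharpness}\label{s:sharp}

Zorich's acceleration of Rauzy--Veech induction~\cite{Zor} is a regular Markov algorithm with unimodular matrices.
For exchanges of four intervals of genus one its spectrum is $(\lambda_1,0,0,-\lambda_1)$.
So irreducibility cannot be dropped from Theorem~\ref{t:main}, and the bound $d \leq 3$ in Corollary~\ref{c:unimodular} cannot be improved.

Both groups in Theorem~\ref{t:zariski}(4) occur.
For exchanges of four intervals of genus two, the return group preserves a symplectic form and acts irreducibly.
For an irreducible algorithm with $d$ odd, the group must be special linear.

\end{document}
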